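\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Sparse bounds by convexity]{Sparse bounds for singular Radon transforms by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hu's sparse domination theorem for singular Radon transforms under the curvature condition of Christ, Nagel, Stein and Wainger. The operator is expanded in martingale differences, and each piece is bounded by the increment of a convex function along the martingale. These increments telescope. The argument needs no Whitney or Calder\'on--Zygmund decomposition and no modulus of continuity along flows, and it does not presuppose that the operator is bounded on any $L^p$ space.
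\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the proof of the sparse domination theorem for singular Radon transforms. These are operators such as
\[
f\mapsto\psi(x)\int f(\gamma_t(x))K(t)\,dt,
\]
where $\gamma_t$ is a smooth family of local diffeomorphisms of $\R^n$ with $\gamma_0=\mathrm{id}$, and $K$ is a Calder\'on--Zygmund kernel. Christ, Nagel, Stein and Wainger \cite{CNSW} proved that they are bounded on $L^p$, $1<p<\infty$, when $\gamma$ is curved to finite order. Hu \cite{Hu} refined this to a sparse bound, from which weighted inequalities follow by \cite{BFP}.

The link between $L^p$ improving estimates and sparse bounds goes back to Lacey's paper \cite{La} on spherical maximal functions. Oberlin \cite{Ob} and Cladek and Ou \cite{CO} carried it over to translation invariant singular Radon transforms. Hu's proof for general $\gamma$ rests on three things: the $L^p$ theorem of \cite{CNSW}; a modulus of continuity along flows for the single scale operators; and a recursion built on Whitney cubes and on Calder\'on--Zygmund decompositions of both functions. Conde-Alonso, Di Plinio, Parissis and Vempati \cite{CDPV} later gave an abstract form of the third step in spaces of homogeneous type, again using Whitney coverings; see also Beltran, Roos and Seeger \cite{BRS} for $\R^n$. These abstract theorems take boundedness and single scale regularity as hypotheses, so the first two steps must still be supplied.

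We replace all three steps by one $L^2$ estimate and one convexity inequality. What we quote is background that \cite{Hu} also relies on: the dyadic decomposition of $K$, the doubling property, adjacent dyadic grids, scaling maps, and the Jacobian form of the curvature condition. No result of \cite{Hu} is used.

Section 2 sets up the martingale and proves the convexity inequality. Section 3 rescales $\gamma$, and Section 4 contains the $L^2$ estimate. The theorem is proved in Section 5. The appendix compares our range of exponents with those in \cite{Hu}.

\subsection{Statement of the main result}

Let $\gamma_t(x)$ be smooth near $(x,t)=(0,0)\in\R^n\times\R^k$, with $\gamma_0(x)=x$. Expand in $t$ the vector field
\[
W(t,x):=\partial_\theta\big|_{\theta=1}\gamma_{\theta t}\circ\gamma_t^{-1}(x)\sim\sum_{|\alpha|>0}t^\alpha X_\alpha(x).
\]
We assume that $\gamma$ is \emph{curved to finite order} at $0$: the $X_\alpha$ and their iterated commutators span $\R^n$ at $0$. Give $X_\alpha$ the degree $|\alpha|$, and let degrees add under commutators. Let $X_1,\dots,X_q$, with degrees $d_1,\dots,d_q$, be all these fields of degree at most $D$. We fix $D$ and a small connected open neighborhood $V$ of $0$ so that $X_1,\dots,X_q$ span at every point of $\overline V$. The \emph{Carnot--Carath\'eodory distance} $\rho(x,y)$ is the infimum of the $\lambda>0$ for which $x$ and $y$ are joined by a path $\varphi:[0,1]\to V$ with
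\[
\varphi'=\sum_i c_i\lambda^{d_i}X_i(\varphi),\qquad \|c_i\|_{L^\infty[0,1]}<1.
\]
We write $B(x,\lambda)$ for its balls, and $B^k(a)$ for the Euclidean ball of radius $a$ about $0\in\R^k$. Fix a compact set $V_0\subset V$ and $0<\delta<1/100$. Near $V_0$, the metric $\rho$ carries adjacent dyadic grids $\calG^1,\dots,\calG^N$ with ratio $\delta$ (Theorem \ref{grids}).

Let $K$ be a Calder\'on--Zygmund kernel supported in $B^k(a)$. All we use about $K$ is the standard decomposition (see \cite[Section 2.2]{NRS})
\[
K=\sum_{j\ge0}\delta^{-kj}\chi_j(\delta^{-j}\,\cdot),
\]
in the sense of distributions, where $\{\chi_j\}$ is bounded in $C_0^\infty(B^k(a))$ and $\int\chi_j=0$ for $j\ge1$. Let $\psi(x,t)$ be smooth and vanish for $x\notin V_0$. Put
\begin{align*}
Tf(x)&:=\int f(\gamma_t(x))\psi(x,t)K(t)\,dt,\\
T_jf(x)&:=\int f(\gamma_{\delta^jt}(x))\psi(x,\delta^jt)\chi_j(t)\,dt,
\end{align*}
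so that $T=\sum_{j\ge0}T_j$ on test functions.

\begin{defn}
The \emph{$L^p$ improving region} $\Sigma$ is the set of $(1/r,1/s)\in[0,1]^2$ for which
\begin{equation}\label{improving}
\|T_jf\|_{L^s(B)}\le C|B|^{1/s-1/r}\|f\|_{L^r}
\end{equation}
holds for all $j\ge0$, all balls $B=B(x,\delta^j)$ with $x\in V_0$, and all $f$.
\end{defn}

\begin{defn}
A family $\calS$ of cubes is \emph{$\sigma$-sparse} if its members $S$ contain pairwise disjoint sets of measure at least $\sigma|S|$. With $\langle f\rangle_{S,r}:=(|S|^{-1}\int_S|f|^r)^{1/r}$, its \emph{sparse form} is
\[
\Lambda_{\calS,r,s'}(f,g):=\sum_{S\in\calS}|S|\,\langle f\rangle_{S,r}\langle g\rangle_{S,s'}.
\]
\end{defn}

\begin{thm}[Hu]\label{main}
There is $a>0$ such that the following holds for all $K$ and $\psi$ as above. Let $0<\sigma<1$, and let $(1/r,1/s)$ be an interior point of $\Sigma$. Then for all bounded, compactly supported $f$ and $g$ there is a $\sigma$-sparse family $\calS$, contained in one of the grids $\calG^\nu$, such that
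\[
|\langle Tf,g\rangle|\le C_{\sigma,r,s,T}\,\Lambda_{\calS,r,s'}(f,g).
\]
\end{thm}

This contains the main theorem of \cite{Hu} in its precise form, given there in Sections 5.2 and 5.3, including the version with general amplitudes. The introduction of \cite{Hu} describes the exponents informally, by an estimate at unit scale alone. Read literally, that description is too generous; see the appendix.

The proof has two parts. First, we show that $T_j$ is almost orthogonal to the martingale differences $\Delta_l$ of a single grid. Taking a high power of $T_j^*T_j$ and rescaling is the method of \cite{CNSW} and of Street \cite{St2}, and Radon averages were compared with a martingale by Jones, Seeger and Wright \cite{JSW}. Because $\Delta_l$ is an orthogonal projection, the estimate reduces to testing one measure against a bounded function with mean zero on small cubes.

Second, we expand $T=\sum\Delta_{i'}T_j\Delta_i$. Such expansions go back to Figiel \cite{Fi}. They were used for sparse bounds of Calder\'on--Zygmund operators by Culiuc, Di Plinio and Ou \cite{CDO} and by Lacey and Mena \cite{LM}, whose scheme is the closest to ours. In \cite{LM} the pieces are summed by a weak type bound for square functions, proved with a Calder\'on--Zygmund decomposition. We bound each piece by an energy that is quadratic for small martingale increments and of power $r$ or $s'$ for large ones, and convexity sums this energy over all scales. Telescoping a convex function along a martingale is classical (see, e.g., \cite{Pi}). What appears to be new is that this one energy handles every pair of $L^p$ improving exponents (Lemmas \ref{energy} and \ref{local}).

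\begin{rem}
Constants implied by $\lesssim$ and $\simeq$ are independent of functions, points and scales. The letter $\eps$ denotes a positive constant of the same kind, which may decrease from line to line. We write $\|\cdot\|_{r\to s}$ for the operator norm from $L^r$ to $L^s$.
\end{rem}

\section{Space of homogeneous type}

In this section we construct the martingale and prove two facts about it.

The fields $X_i$ satisfy $[X_i,X_{i'}]=\sum_{d_l\le d_i+d_{i'}}c^l_{ii'}X_l$ with smooth coefficients. Indeed, the commutator is in the list if $d_i+d_{i'}\le D$, and otherwise we use that the list spans. Hence, by Nagel, Stein and Wainger \cite{NSW}, $\rho$ is a metric inducing the usual topology, and
\begin{equation}\label{doubling}
|B(x,2\lambda)|\lesssim|B(x,\lambda)|
\end{equation}
for $x$ in a compact subset of $V$ and $\lambda>0$. (Large $\lambda$ is trivial since $V$ is bounded.) So the theorem of Hyt\"onen and Kairema applies to any compact neighborhood $V_1\subset V$ of $V_0$.

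\begin{thm}[{\cite[Theorems 2.2 and 4.1]{HK}}]\label{grids}
There are $C_0\ge1$ and grids $\calG^\nu=\bigcup_{j\in\Z}\calG^\nu_j$, $1\le\nu\le N$, with the following properties.
\begin{enumerate}
\item $\calG^\nu_j$ is a Borel partition of $V_1$ that refines $\calG^\nu_{j-1}$.
\item Each $Q\in\calG^\nu_j$ has side length $\ell(Q):=\delta^j$ and a center $x_Q$ with
\[
V_1\cap B(x_Q,\delta^j/C_0)\subset Q\subset B(x_Q,C_0\delta^j).
\]
\item For $x\in V_1$, the set $V_1\cap B(x,\lambda)$ lies in a cube $R$ of one of the grids with $\ell(R)\le C_0\lambda$.
\end{enumerate}
\end{thm}

Any grids with these properties, on any neighborhood $V_1$ of $V_0$, may be used in Theorem \ref{main}.

Put $\ell_l:=\delta^{j_0+l}$, and let $\Omega$ be the union of the cubes of $\calG^1_{j_0}$ at distance at most $\ell_0$ from $V_0$. We fix $j_0$ so large that $2C_0\ell_0<1$, $\overline\Omega\subset V$, and $B(x,\ell_0)\subset V_1$ for all $x\in\Omega$. For $l\ge0$, let $\calD_l$ consist of the cubes of $\calG^1_{j_0+l}$ contained in $\Omega$, and let $\calD:=\bigcup_l\calD_l$. A cube of $\calD$ is understood to carry its generation $l$.

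Two cubes $P,Q$ of the same generation $l$ are \emph{neighbors}, written $P\sim Q$, if $\dist(P,Q)\le\ell_l$. By \eqref{doubling}, a cube has boundedly many neighbors, and its measure is comparable to that of each neighbor and each child. For every pair $P\sim Q$, property (3) lets us fix a cube $R=R(P,Q)$ in one of the grids with
\begin{equation}\label{R}
P\cup Q\subset R,\qquad \ell(R)\lesssim\ell(Q),\qquad |R|\simeq|P|\simeq|Q|.
\end{equation}

For $l\ge1$, let $E_l$ be the conditional expectation on $\Omega$ with respect to $\calD_l$. Set
\[
E_0:=0,\qquad \Delta_l:=E_{l+1}-E_l\quad(l\ge0).
\]
The $\Delta_l$ are mutually orthogonal projections whose sum is the identity on $L^2(\Omega)$, and $\|\Delta_l\|_{p\to p}\le2$ for all $p$. If $Q\in\calD_l$ and $i\ge l$, then $\Delta_i$ commutes with multiplication by $\one_Q$.

The first fact is Christ's small boundary property \cite{Ch}, which holds automatically for these grids.

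\begin{lem}\label{boundary}
For $Q\in\calD_l$ and $j\ge l$, the set $\partial_jQ:=\{x\in Q:\dist(x,V\setminus Q)\le\ell_j\}$ satisfies $|\partial_jQ|\lesssim\delta^{\eps(j-l)}|Q|$.
\end{lem}

\begin{proof}
Choose an integer $p$ with $(2C_0+1)\delta^p<1/C_0$. For $P\in\calD_i$, let $P^\circ\in\calD_{i+p}$ be the cube containing $x_P$. Then $\dist(P^\circ,V\setminus P)>\ell_{i+p}$, and $|P^\circ|\ge c|P|$ for a fixed $c>0$. Remove $Q^\circ$ from $Q$, then remove $P^\circ$ from every remaining $P\in\calD_{l+p}$, and continue for $\lfloor(j-l)/p\rfloor$ steps. No point of $\partial_jQ$ is removed, and each step multiplies the remaining measure by at most $1-c$.
\end{proof}

The second fact is the convexity inequality. For $1<p<\infty$, put
\[
\Psi_p(z):=\begin{cases}|z|^2,&|z|\le1,\\ |z|^p,&|z|>1.\end{cases}
\]

\begin{lem}\label{energy}
Let $f$ be bounded and real valued, and let $S$ be a measurable set. Let $\calP\subset\calD$ be any collection of cubes $P\subset S$ with $\langle f\rangle_{P,1}\le1$. Then for $m\ge1$,
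\[
\sum_{l\ge0}\ \sum_{P\in\calP\cap\calD_l}\int_P\Psi_p(E_{l+m}f-E_lf)\lesssim m\int_S(1+|f|^p).
\]
\end{lem}

\begin{proof}
The function $\phi(z):=(1+z^2)^{p/2}$ has $\phi''(z)\simeq(1+|z|)^{p-2}$. If $|z|\le1$ and $\frac12\le\theta\le1$, then $1+|z+\theta h|\simeq1+|h|$. So for $|z|\le1$,
\[
\phi(z+h)-\phi(z)-\phi'(z)h=h^2\int_0^1(1-\theta)\phi''(z+\theta h)\,d\theta\gtrsim\Psi_p(h).
\]
Take $z=E_lf$ and $z+h=E_{l+m}f$, and integrate over $P\in\calP\cap\calD_l$. The linear term disappears, because $\int_Ph=0$ if $l\ge1$ and $\phi'(z)=0$ if $l=0$. Thus
\[
\int_P\Psi_p(E_{l+m}f-E_lf)\lesssim\int_P\big(\phi(E_{l+m}f)-\phi(E_lf)\big).
\]
By convexity, the right side is nonnegative for \emph{every} $P\in\calD_l$. Let $P_0\in\calD_i$ be a maximal cube of $\calP$, and put $I_l:=\int_{P_0}\phi(E_lf)$. The sum of the right side over $P_0$ and all its descendants is
\[
\sum_{l\ge i}(I_{l+m}-I_l)\le m\sup_{l\ge i}I_l\le m\int_{P_0}\phi(f),
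\]
by Jensen's inequality. The maximal cubes are disjoint subsets of $S$, so the lemma follows.
\end{proof}

\section{Sub-Riemannian geometry}

In this section we show that $\gamma$ is uniformly smooth and uniformly curved at all scales. We quote two results. The first provides the scaling maps of \cite{NSW}, in the form given in \cite[Section 4]{St1} and \cite[Theorem 7.1]{SS}.

\begin{thm}\label{scaling}
For $x\in\overline\Omega$ and $0<\lambda\le1$ there is a diffeomorphism $\Phi=\Phi_{x,\lambda}$ of $B^n(1)$ onto an open subset of $B(x,\lambda)$, with $\Phi(0)=x$, such that uniformly in $x$ and $\lambda$:
\begin{enumerate}
\item[(a)] the Jacobian $v:=|\det d\Phi|$ satisfies $v\simeq|B(x,\lambda)|$;
\item[(b)] the pullbacks $Y_i:=\Phi^*(\lambda^{d_i}X_i)$ are bounded in $C^\infty$;
\item[(c)] at each point, some $n$ of the $Y_i$ have determinant of absolute value $\gtrsim1$.
\end{enumerate}
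\end{thm}

By (b) and (c), each coordinate derivative is a combination of the $Y_i$ with coefficients bounded in $C^\infty$. Hence the identities
\[
Y_i\Phi=\lambda^{d_i}X_i\circ\Phi,\qquad Y_i\log v=\lambda^{d_i}(\Div X_i)\circ\Phi-\Div Y_i
\]
show, the first by induction on the order of the derivative, that
\begin{equation}\label{Phi}
\Phi\text{ is bounded in }C^\infty,\qquad|\nabla\log v|\lesssim1.
\end{equation}

\begin{thm}[{\cite[Theorem 8.8]{CNSW}; see also \cite[Theorem 9.1]{St2}}]\label{CJ}
If a smooth family $\gamma$ with $\gamma_0=\mathrm{id}$ is curved to finite order at $0$, then some $n\times n$ Jacobian minor of the map $(t_1,\dots,t_n)\mapsto\gamma_{t_n}\circ\dots\circ\gamma_{t_1}(0)$ has nonzero Taylor series at the origin.
\end{thm}

Given $\Phi=\Phi_{x,\lambda}$, put $\tilde\gamma_t:=\Phi^{-1}\circ\gamma_{\lambda t}\circ\Phi$. For $\tau=(t_1,\dots,t_{2n})$, define the alternating compositions
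\[
\Gamma^\pm(\tau):=\tilde\gamma^{\mp1}_{t_{2n}}\circ\tilde\gamma^{\pm1}_{t_{2n-1}}\circ\dots\circ\tilde\gamma^{\mp1}_{t_2}\circ\tilde\gamma^{\pm1}_{t_1}(0).
\]
The next lemma is essentially in \cite[Sections 9 and 12]{St2}. We include a proof.

\begin{lem}\label{uniform}
There is $a_0>0$ such that, uniformly for $x\in\overline\Omega$ and $0<\lambda\le1$:
\begin{enumerate}
\item[(a)] $\rho(x,\gamma_{\lambda t}(x))<\lambda$ for $|t|\le a_0$;
\item[(b)] each of $\Gamma^\pm$ maps $U:=B^k(a_0)^{2n}$ into $B^n(1/2)$, is bounded in $C^\infty(U)$, and has an $n\times n$ Jacobian minor $J$ with
\[
|\{\tau\in U:|J(\tau)|\le\eta\}|\lesssim\eta^\eps\qquad(0<\eta\le1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Expand $W$ to order $D$ in $t$, and write the remainder in terms of the spanning fields $X_i$, with smooth coefficients $c_{\alpha,i}$. The pullback of $W(\lambda t,\cdot)$ by $\Phi$ is then
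\[
\widetilde W(t,\cdot)=\sum_{0<|\alpha|\le D}t^\alpha\,\Phi^*(\lambda^{|\alpha|}X_\alpha)+\sum_{|\alpha|=D+1}\sum_it^\alpha\lambda^{D+1-d_i}c_{\alpha,i}(\lambda t,\Phi)\,Y_i.
\]
The fields in the first sum are among the $Y_i$. So by \eqref{Phi}, $\widetilde W$ is bounded in $C^\infty$, and it vanishes at $t=0$. By the definition of $W$, $\tilde\gamma_t$ is the time one map of the equation
\[
u'(\theta)=\theta^{-1}\widetilde W(\theta t,u(\theta)).
\]
The right side is $O(|t|)$ and uniformly smooth in $(\theta,t,u)$. Hence for uniformly small $t$, the maps $\tilde\gamma_t^{\pm1}$ are defined on $B^n(3/4)$, are bounded in $C^\infty$ jointly in $(u,t)$, and move points by $O(|t|)$. This gives (a) and the first two assertions of (b).

The closure $\mathcal F$ of the set of all $\tilde\gamma$ in $C^\infty$ is therefore compact. The field $W$ associated with $\tilde\gamma$ is $\widetilde W$, so its Taylor coefficients and their commutators of degree at most $D$ are the $Y_i$. The lower bound in Theorem \ref{scaling}(c) passes to limits. Thus every member of $\mathcal F$ is curved to finite order at $0$.

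If we set to zero those $t_i$ that occur with an inverse, $\Gamma^\pm$ becomes the map in Theorem \ref{CJ}. So for each member of $\mathcal F$ and each sign there are a minor $J$, a unit vector $e$ and an integer $M\ge0$ with $\partial_e^MJ(0)\ne0$. This persists for nearby members and for $\tau$ near $0$. By compactness, if $a_0$ is small we always have $|\partial_e^MJ|\gtrsim1$ on $U$, for one of finitely many choices of $(J,e,M)$. If $M=0$ we are done. Otherwise, apply on each line parallel to $e$ the elementary fact that $|F^{(M)}|\ge1$ on an interval implies $|\{|F|\le\eta\}|\le C_M\eta^{1/M}$ there (see, e.g., \cite{CCW}).
\end{proof}

\section{The lemma of almost orthogonality}

From now on $a:=a_0\ell_0$. Put $\lambda=\ell_j$, and let $L$ be $T_j$ or $T_j^*$. A change of variables gives
\begin{equation}\label{L}
Lf(x)=\int f(\gamma^{\pm1}_{\lambda t}(x))\,w_j^\pm(x,t)\,dt.
\end{equation}
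Here $w_j^\pm$ is a fixed smooth function of $(x,\lambda t)$ times $\chi_j(\ell_0t)$ or its conjugate. We record three consequences.
\begin{enumerate}
\item[(i)] The $w_j^\pm$ are bounded in $C_0^\infty(\R^n\times B^k(a_0))$. By Minkowski's inequality, $L$ is uniformly bounded on $L^p$, $1\le p\le\infty$, even if $w_j^\pm$ is replaced by $|w_j^\pm|$.
\item[(ii)] If $w_j^\pm(x,t)\ne0$, then one of the points $x$ and $\gamma^{\pm1}_{\lambda t}(x)$ is in $V_0$. By Lemma \ref{uniform}(a), they are at distance less than $\ell_j$, and so both lie in $\Omega$.
\item[(iii)] $|\int w_j^\pm(x,t)\,dt|\lesssim\delta^j$, since $\int\chi_j=0$ for $j\ge1$.
\end{enumerate}

\begin{lem}\label{orth}
For all $j,l\ge0$, we have $\|T_j\Delta_l\|_{2\to2}+\|\Delta_lT_j\|_{2\to2}\lesssim\delta^{\eps|j-l|}$.
\end{lem}

\begin{proof}
By duality it suffices to estimate $L\Delta_l$. The case $l=j$ follows from (i).

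\smallskip
\emph{Case I: $l<j$.} The function $h=\Delta_lf$ is constant on the cubes $Q\in\calD_{l+1}$. Let $Z$ be the union of their layers $\partial_jQ$. By (ii), the points $x$ and $y=\gamma^{\pm1}_{\lambda t}(x)$ in \eqref{L} either lie in the same cube or both lie in $Z$. Hence $|h(y)-h(x)|\le|h\one_Z|(y)+|h\one_Z|(x)$. By (i), (iii) and Lemma \ref{boundary},
\[
\|Lh\|_2\lesssim\|h\one_Z\|_2+\delta^j\|h\|_2\lesssim\delta^{\eps(j-l)}\|h\|_2.
\]

\emph{Case II: $l=j+m$ with $m\ge1$.} Let $H:=(L^*L)^n$. For a unit vector $h$, the spectral theorem and Jensen's inequality give $\|Lh\|_2^{2n}\le\langle Hh,h\rangle$. Taking $h$ in the range of $\Delta_l$, we get
\[
\|L\Delta_l\|_{2\to2}^{2n}\le\|\Delta_lH\Delta_l\|_{2\to2}\le\|\Delta_lH\Delta_l\|_{\infty\to\infty}.
\]
The last step is interpolation, as a self-adjoint operator has the same norm on $L^1$ and $L^\infty$. So it suffices to show that
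\begin{equation}\label{goal}
|Hb(x)|\lesssim\delta^{\eps m}\qquad(x\in\Omega)
\end{equation}
for Borel functions $b$ that vanish off $\Omega$, satisfy $|b|\le1$, and have integral zero on each cube of $\calD_l$.

Fix $x$, and let $\Phi=\Phi_{x,\lambda}$. Iterating \eqref{L} gives
\[
Hb(x)=\int b(\Phi(\Gamma(\tau)))\,w(\tau)\,d\tau,
\]
where $\Gamma$ is $\Gamma^+$ or $\Gamma^-$, and $w$ is bounded in $C_0^\infty(U)$. Let $J$ be the minor from Lemma \ref{uniform}, let $0<\eta\le1$, and let $\zeta\in C_0^\infty(-1,1)$ equal $1$ near $0$. Split
\[
w=w\,\zeta(J/\eta)+w_1.
\]
By Lemma \ref{uniform}(b), the first term contributes $O(\eta^\eps)$.

On the support of $w_1$ we have $|J|\gtrsim\eta$. By Cramer's rule there are vector fields $Z_1,\dots,Z_n$ in $\tau$, each $J^{-1}$ times a uniformly smooth field, with $Z_i(\xi\cdot\Gamma)=\xi_i$ for $\xi\in\R^n$. Integrate by parts $n+2$ times along the $Z_i$ for which $|\xi_i|$ is largest. Each step costs at most $\eta^{-2}$, so
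\[
\Big|\int e^{-i\xi\cdot\Gamma(\tau)}w_1(\tau)\,d\tau\Big|\lesssim\eta^{-2n-4}(1+|\xi|)^{-n-2}.
\]
Thus the image of $w_1\,d\tau$ under $\Gamma$ has a density $\mu$, supported in $\overline{B^n(1/2)}$, with $\|\mu\|_{C^1}\lesssim\eta^{-2n-4}$.

Write $B=B(x,\lambda)$. Define $\kappa\in C_0^1(V)$ by $\kappa\circ\Phi=|B|\mu/v$, and $\kappa=0$ off the image of $\Phi$. Then $w_1$ contributes $|B|^{-1}\int b\kappa$. By Theorem \ref{scaling} and \eqref{Phi},
\[
|\lambda^{d_i}X_i\kappa|\lesssim\eta^{-2n-4}\qquad(1\le i\le q).
\]
A cube of $\calD_l$ has diameter $O(\delta^m\lambda)$. By the definition of $\rho$, the oscillation of $\kappa$ on it is $O(\delta^m\eta^{-2n-4})$. The cubes that meet the support of $\kappa$ have total measure $O(|B|)$, and $b$ has integral zero on each of them. Altogether,
\[
|Hb(x)|\lesssim\eta^\eps+\delta^m\eta^{-2n-4}.
\]
The choice $\eta=\delta^{m/(2n+5)}$ gives \eqref{goal}.
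\end{proof}

\section{Proof of the main result}

We have $1<r,s<\infty$, and we may assume $r\le s$. Indeed, the proof below covers $r=s$, and $\Lambda_{\calS,r,r'}\le\Lambda_{\calS,r,s'}$ if $s<r$.

\subsection{The martingale expansion}

To a triple $(i,j,i')$ of nonnegative integers we attach
\[
A:=\Delta_{i'}T_j\Delta_i,\qquad l:=\min(i,j,i'),\qquad m:=1+\max(i,j,i')-l,
\]
and we say that $A$ has \emph{type} $(l,m)$. There are at most $m^3$ triples of each type. One of $|i-j|$ and $|i'-j|$ is at least $(m-1)/2$, so Lemma \ref{orth} gives
\begin{equation}\label{A2}
|\langle Af,g\rangle|\lesssim\delta^{\eps m}\|\Delta_if\|_2\|\Delta_{i'}g\|_2.
\end{equation}
By Cauchy--Schwarz in $l$, the sum over all triples is $O(\|f\|_2\|g\|_2)$. Hence $T$ extends to a bounded operator on $L^2$, and $\langle Tf,g\rangle=\sum_A\langle Af,g\rangle$.

For $P,Q\in\calD_l$ we have $\one_QA\one_P=\Delta_{i'}\one_QT_j\one_P\Delta_i$, which vanishes by (ii) unless $P\sim Q$. Put $f_{l,m}:=E_{l+m}f-E_lf$. Since $l\le i,i'<l+m$, we have $\Delta_if=\Delta_if_{l,m}$ and $\Delta_{i'}g=\Delta_{i'}g_{l,m}$. Therefore
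\begin{equation}\label{expansion}
|\langle Tf,g\rangle|\le\sum_{m\ge1}m^3\sum_{l\ge0}\ \sum_{\substack{P,Q\in\calD_l\\P\sim Q}}\ \max_{A\text{ of type }(l,m)}\big|\langle A(\one_Pf_{l,m}),\one_Qg_{l,m}\rangle\big|.
\end{equation}

\subsection{Estimation of a single term}

Let $A$ have type $(l,m)$, and let $P,Q\in\calD_l$ be neighbors.

\begin{lem}\label{piece}
If $(1/r,1/s)$ is an interior point of $\Sigma$, or if $1<r=s<\infty$, then
\[
\|\one_QA\one_P\|_{r\to s}\lesssim\delta^{\eps m}|Q|^{1/s-1/r}.
\]
\end{lem}

\begin{proof}
We first prove the bound without the factor $\delta^{\eps m}$, at every point of $\Sigma$. If $j=l$, it follows from \eqref{improving}: either $Q$ misses $V_0$ and $\one_QT_j=0$, or $Q$ lies in a ball $B(x,\delta^j)$ of comparable measure with $x\in V_0$. For the other two cases, note that a function $h$ which is constant on the children of $P$ or of $Q$, and vanishes elsewhere, has $\|h\|_s\simeq|Q|^{1/s-1/r}\|h\|_r$. If $i'=l$, apply this to $h=\one_QA\one_Pf$ and use that $A$ is bounded on $L^r$. If $i=l$, apply it to $h=\one_P\Delta_if$ and use that $\Delta_{i'}T_j$ is bounded on $L^s$.

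By (i), $\Sigma$ contains the diagonal. So the given point lies on a segment from $(1/2,1/2)$ to another point of $\Sigma$, and is not that second endpoint. Riesz--Thorin interpolation with \eqref{A2} finishes the proof.
\end{proof}

\begin{lem}\label{local}
Let $F$ and $G$ vanish off $P$ and $Q$ respectively, with $\langle F\rangle_{P,r}\le2$ and $\langle G\rangle_{Q,s'}\le2$. Then
\[
|\langle AF,G\rangle|\lesssim\delta^{\eps m}\Big(\int_P\Psi_r(F)+\int_Q\Psi_{s'}(G)\Big).
\]
\end{lem}

\begin{proof}
Call the expression in parentheses $I$. The hypotheses give $I\lesssim|Q|$. Split $F=F_0+F_1$ with $F_0:=F\one_{\{|F|\le1\}}$, and split $G$ in the same way. By the definition of $\Psi$,
\[
\|F_0\|_p^p,\ \|G_0\|_p^p\le I\ \ (p\ge2),\qquad\|F_1\|_p^p\le I\ \ (p\le r),\qquad\|G_1\|_p^p\le I\ \ (p\le s').
\]
Let $p:=\min(2,r,s')$. Estimate $\langle AF_0,G_0\rangle$, $\langle AF_1,G_0\rangle$ and $\langle AF_0,G_1\rangle$ by Lemma \ref{piece} on $L^2$, $L^p$ and $L^{p'}$ respectively. Each is $O(\delta^{\eps m}I)$. For the last term, Lemma \ref{piece} and $r\le s$ give
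\[
|\langle AF_1,G_1\rangle|\lesssim\delta^{\eps m}|Q|^{1/s-1/r}I^{1/r+1/s'}=\delta^{\eps m}I\,(I/|Q|)^{1/r-1/s}\lesssim\delta^{\eps m}I.\qedhere
\]
\end{proof}

\subsection{Summation}

Let $\calR^\nu$ consist of the cubes $R(P,Q)$ in \eqref{R} that were taken from $\calG^\nu$. Their side lengths are bounded, so each is contained in only finitely many others. We select the usual principal cubes $\calS^\nu\subset\calR^\nu$. First select the maximal cubes of $\calR^\nu$. Whenever $S$ has been selected, select also the maximal $R\in\calR^\nu$ inside $S$ for which
\[
\langle f\rangle_{R,r}>\tfrac{2}{1-\sigma}\langle f\rangle_{S,r}\qquad\text{or}\qquad\langle g\rangle_{R,s'}>\tfrac{2}{1-\sigma}\langle g\rangle_{S,s'}.
\]
By Chebyshev's inequality, these $R$ have total measure at most $(1-\sigma)|S|$. So $\calS^\nu$ is $\sigma$-sparse.

Assign each pair $P\sim Q$ to the smallest selected cube $S$ that contains $R(P,Q)$ in its grid. Then $R(P,Q)$ satisfies neither inequality above. By \eqref{R}, there is a constant $C_1\ge1$ with
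\[
P\cup Q\subset S,\qquad\langle f\rangle_{P,r}\le C_1\langle f\rangle_{S,r},\qquad\langle g\rangle_{Q,s'}\le C_1\langle g\rangle_{S,s'}.
\]

Fix $m$ and $S$, and consider the terms of the inner sums in \eqref{expansion} whose pair is assigned to $S$. They vanish if $\langle f\rangle_{S,r}\langle g\rangle_{S,s'}=0$. Otherwise, normalize so that $C_1\langle f\rangle_{S,r}=C_1\langle g\rangle_{S,s'}=1$. The averages of $f$ on $S$ and $P$, and of $g$ on $S$ and $Q$, are now at most $1$. Since this is all we use, we may pass to real and imaginary parts and assume that $f$ and $g$ are real. By Lemma \ref{local}, each term is at most a constant times
\[
\delta^{\eps m}\Big(\int_P\Psi_r(f_{l,m})+\int_Q\Psi_{s'}(g_{l,m})\Big).
\]
A cube belongs to boundedly many pairs. So by Lemma \ref{energy}, these terms add up to $O(m\delta^{\eps m}|S|)$.

Undoing the normalization and summing over $S$ and $m$, we obtain
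\[
|\langle Tf,g\rangle|\lesssim\sum_{m\ge1}m^4\delta^{\eps m}\sum_{\nu=1}^N\Lambda_{\calS^\nu,r,s'}(f,g)\lesssim\max_\nu\Lambda_{\calS^\nu,r,s'}(f,g).
\]
This proves Theorem \ref{main}.\qed

\begin{rem}
Lemma \ref{orth} also shows that $\Sigma$ extends beyond the diagonal. Let $1<p<\infty$ and $Q\in\calD_j$, and write $T_j=E_jT_j+\sum_{m\ge0}\Delta_{j+m}T_j$. By interpolation, $\|\Delta_{j+m}T_j\|_{p\to p}\lesssim\delta^{\eps m}$. On $Q$, the function $\Delta_{j+m}T_jf$ is constant on cubes of measure at least $c^{m+1}|Q|$. Summing in $m$ gives \eqref{improving} for $r=p$ and $s$ slightly larger than $p$. Since $\Sigma$ is convex and contains all points with $s\le r$, each $(1/p,1/p)$ is an interior point. So Theorem \ref{main} applies with some $r<p<s$, and the $L^p$ boundedness of $T$ is a consequence of it.
\end{rem}

\appendix

\section{The $L^p$ improving region revisited}

This appendix is not used in the proof. It explains how Theorem \ref{main} relates to the statements in \cite{Hu}.

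The region used in Hu's proof is defined in \cite[Section 5.3]{Hu} by a uniform $L^r\to L^s$ bound over a class of operators at unit scale. That class is built to contain every $T_j$, conjugated by a scaling map $\Phi$ at a scale comparable to $\delta^j$ and suitably cut off. So for exponents in that region,
\[
\|(T_jf)\circ\Phi\|_{L^s(\Phi^{-1}B)}\lesssim\|f\circ\Phi\|_{L^r},\qquad B=B(x,c\delta^j),\quad x\in V_0,
\]
with a fixed $c>0$. As $|\det d\Phi|\simeq|B|$, this is \eqref{improving} for $B$. By \eqref{doubling}, the value of $c$ is immaterial. Thus Hu's region is contained in $\Sigma$.

The informal statement in \cite[Section 1.1]{Hu} differs from the precise one in two ways, and neither can be taken literally. First, it fixes the grid in advance. This fails for the Hilbert transform and the standard grid, where no dyadic interval meets both $[-\lambda,0)$ and $[0,\lambda)$.

Second, it asks only for $L^r\to L^s$ bounds on the undilated averages $\psi(x)\int f(\gamma_t(x))\chi(t)\,dt$. To see that this is not enough, take $\psi=1$ near $0$ and
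\[
\gamma_t(x)=x+(t_1,t_2,t_1^2+t_2^4),\qquad K(t)=\mathrm{p.v.}\ \zeta(t)\,t_2/|t|^3,
\]
where $\zeta\ge0$ is a radial cutoff equal to $1$ near $0$. By van der Corput's lemma in each variable, the undilated averages have multipliers that are $O(|\xi|^{-3/4})$. Their parts at frequency $2^m$ therefore have norm $O(2^{-3m/4})$ on $L^2$, and $O(2^m)$ from $L^1$ to $L^\infty$. Interpolation gives $L^r\to L^{r'}$ bounds for $1/2\le1/r<5/7$. So $(1/r,1/s)=(7/10,3/10)$ is interior to the unit scale region.

For small $\lambda$, let $f$ and $g$ be the indicator functions of
\[
[0,2\lambda^2]\times[2\lambda,4\lambda]\times[0,83\lambda^4]\qquad\text{and}\qquad[0,\lambda^2]\times[0,\lambda]\times[0,\lambda^4].
\]
Only $t_2>0$ contributes to $\langle Tf,g\rangle$, and the set $t\in[0,\lambda^2]\times[2\lambda,3\lambda]$ gives $\langle Tf,g\rangle\gtrsim\lambda^8$. On the other hand, balls of radius $\ell$ are comparable to boxes of size $\ell\times\ell\times\ell^2$. A cube meeting both supports has side length $\ell\gtrsim\lambda$, and a grid has $O(1)$ such cubes in each generation. Hence every sparse form with $r=s'=10/7$ is at most a constant times
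\[
\sum_{\ell=\delta^j\gtrsim\lambda}\ell^4(\lambda^7/\ell^4)^{7/5}\simeq\lambda^{41/5}.
\]
The sparse bound fails as $\lambda\to0$. A hypothesis that is uniform over scales, as in \eqref{improving} or \cite[Section 5.3]{Hu}, is therefore needed.

\end{document}
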